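\documentclass[a4paper,twoside,12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{caso}{Case}
\newtheorem{paso}{Step}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{Res}
\newcommand\bk{\mathbb K}
\newcommand\bn{\mathbb N}
\newcommand\bx{\mathbf x}
\newcommand\by{\mathbf y}
\newcommand\bt{\mathbf t}
\newcommand\ba{\mathbf a}
\newcommand\bdn{\mathbf n}
\newcommand\bq{\mathbf q}
\newcommand\bu{\mathbf u}
\newcommand\bM{\mathbf M}
\newcommand\bo{\mathbf 0}
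\newcommand\bal{\boldsymbol\alpha}
\newcommand\bla{\boldsymbol\lambda}
\newcommand\bka{\boldsymbol\kappa}
\newcommand\cP{\mathcal P}
\newcommand\cN{\mathcal N_+}
\newcommand\fm{\mathfrak m}

\title{Newton trees and the roots of quasi-ordinary polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the characterization of quasi-ordinary
polynomials by their Newton trees, due to Artal Bartolo, Cassou-Nogu\`es, Luengo
and Melle Hern\'andez. Both implications are obtained by following the roots of
the polynomial through a Newton map, with no use of polars, coloured trees or
factorization along faces. The Jung-Abhyankar theorem is not assumed: we deduce
it from the Newton-Puiseux theorem by means of Taylor's formula.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $\bk$ is an algebraically closed field of characteristic zero,
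$\bx=(x_1,\dots,x_d)$, and $f$ is a polynomial in $z$ over $\bk[[\bx]]$.

For $d=1$ the Newton algorithm computes the roots of $f$ from a succession of
Newton polygons, and the Newton tree records its steps. For $d>1$ the algorithm
may reach a vertex of a Newton diagram from which there is no distinguished edge
to follow. The tree then receives a \emph{black box}. Artal Bartolo,
Cassou-Nogu\`es, Luengo and Melle Hern\'andez \cite[Theorem~4.4]{aclm:13} showed
that the tree detects whether $f$ is \emph{quasi-ordinary}, that is, whether its
discriminant is a monomial times a unit:

\begin{quote}\em
The Weierstrass polynomial of $f$ is quasi-ordinary if and only if, for some
choice of suitable coordinates, the Newton tree of $f$ is free of black boxes and
its arrow-heads, apart from the top one, carry the decorations $(0)$ or $(1)$.
\end{quote}

The purpose of this article is to prove this result, Theorem~\ref{main} below,
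by a simpler method. We state it for the Weierstrass polynomial because the tree
depends only on the germ of $f$ at the origin. In \cite{aclm:13} it is stated for
the discriminant of $f$ itself, with $f$ a monomial times a monic polynomial.
Corollary~\ref{monic} covers that setting, and Example~\ref{ex-monic} shows that
one implication needs a correction there.

In \cite{aclm:13} the direct implication rests on three earlier results:
Luengo's theorem that quasi-ordinary polynomials are $\nu$-quasi-ordinary after a
translation \cite{lu:83}, a factorization theorem from \cite{aclm:11}, and the
study of the Newton process in \cite{aclm:05}. The first of these is equivalent
to the Jung-Abhyankar theorem \cite{ju:08,ab:55}, and its proof was completed by
Parusi\'nski and Rond \cite{pr:12}. For the converse, the tree is put in a normal
form, $f$ and $\partial f/\partial z$ are shown to separate on the coloured tree
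of their product, and a theorem on resultants from \cite{aclm:11} is applied. This
also yields information on the polar, which we do not pursue. A related criterion,
for irreducible polynomials, was obtained by Mourtada and Schober \cite{ms:18}
through weighted polyhedra and overweight deformations.

We compare both conditions with a third one: the roots of the Weierstrass
polynomial are fractional power series whose differences are monomials times
units. A Newton map singles out the roots with a given initial term. If the tree
is as in the theorem, a count shows that all the roots are found in this way.
Conversely, the roots determine the Newton diagram once $z$ is centred at the root
which is closest to being an ordinary power series. Apart from textbook
commutative algebra, we assume only the Weierstrass preparation theorem and the
Newton-Puiseux theorem in one variable.

Several ingredients have a history. The count is the classical one for plane
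curves. Describing a quasi-ordinary polynomial by the contacts of its roots is
standard, see for instance \cite{gg:15}, and the existence of good coordinates is
due to Gonz\'alez P\'erez \cite{gp:03}. In the proof of the Jung-Abhyankar theorem
we borrow the idea of extending derivations and taking Taylor series from
Zariski's work on the purity of the branch locus \cite{za:58}, see also
\cite{ak:71}. The short proofs of the Jung-Abhyankar theorem in \cite{pr:12} and
\cite[\S7]{bcr:21} pass through complex analysis, whereas the one given here is
algebraic.

In \S\ref{sec-trees} we recall the construction of the Newton tree and compute the
effect of a Newton map on the roots. In \S\ref{sec-roots} we prove the
Jung-Abhyankar theorem and choose the coordinates. The main theorem is stated and
proved in \S\ref{sec-main}.

\section{On Newton maps and Newton trees}\label{sec-trees}

\subsection{Basic facts on fractional power series}
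\mbox{}

Bold letters denote $d$-tuples. They are ordered coordinatewise, and
$\bka<\bla$ means $\bka\le\bla$ and $\bka\ne\bla$. The ring
$$
\cP:=\bigcup_{N\ge1}\bk[[x_1^{1/N},\dots,x_d^{1/N}]]
$$
is a local domain, with maximal ideal $\fm$. A series $\xi\in\cP$ is called
\emph{normal} if its support has a least element $\bka$. Equivalently,
$\xi\in\bx^{\bka}(c+\fm)$ for some $c\in\bk^*$. We call $\bka$ the \emph{exponent}
and $c\bx^{\bka}$ the \emph{initial term} of $\xi$. An element of $\bk[[\bx]]$ is
normal exactly when it is a monomial times a unit of $\bk[[\bx]]$.

The next lemma is well known; for (b) see \cite[Lemma~4.7]{bm:88}.

\begin{lemma}\label{normal}
\mbox{}
\begin{enumerate}
\item[(a)] A product is normal if and only if each factor is normal.
\item[(b)] If $\xi$, $\xi'$ and $\xi-\xi'$ are normal, then $\xi$ and $\xi'$ have
comparable exponents.
\item[(c)] If $\xi$ and $\xi'$ are normal, with comparable exponents and different
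initial terms, then $\xi-\xi'$ is normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $\bk[[\bx^{1/N}]]$ is factorial and the $x_i^{1/N}$ are
prime, and (c) is clear. In (b), incomparable exponents would be two distinct
minimal elements of the support of $\xi-\xi'$.
\end{proof}

\begin{notation}\label{not}
We consider polynomials $f=\bx^{\bdn}g\in\bk[[\bx]][z]$ with $g(\bo,z)\ne0$. The
order $n$ of $g(\bo,z)$ at $z=0$ will be called the \emph{order} of $f$. By the
preparation theorem
$$
f=\bx^{\bdn}\,w\,h,\qquad w,h\in\bk[[\bx]][z],\quad w(\bo,0)\neq0,
$$
where $h$, the \emph{Weierstrass polynomial} of $f$, is monic with $h(\bo,z)=z^n$.
The roots of $f$ in $\fm$ are called \emph{small}. They are precisely the roots of
$h$ in $\cP$.
\end{notation}

\begin{definition}
We say that $f$ satisfies \emph{condition} (R) if it has $n$ distinct small roots
and the difference of any two of them is normal.
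\end{definition}

A \emph{translation} is a change of variable $z\mapsto z+b(\bx)$ with
$b\in\bk[[\bx]]$ and $b(\bo)=0$. It preserves the order and condition (R).

\subsection{Construction of the Newton tree}\label{constr}
\mbox{}

We follow \cite[\S\S1--2]{aclm:13}, leaving out the decorations of the vertices
and edges, which play no role in the theorem. The \emph{Newton diagram} $\cN(f)$
is the convex hull of $\operatorname{Supp}(f)+\mathbb R_{\ge0}^{d+1}$. For
$A=(\ba,r)\in\cN(f)$ consider the set of \emph{slopes}
$$
\Lambda(A):=\left\{\frac{\bal-\ba}{r-\beta}\ \Bigm|\ (\bal,\beta)\in\cN(f),\ \beta<r\right\}.
$$
Up to the map $\bla\mapsto\ba+r\bla$, this is the projection with centre $A$ used
in \cite{aclm:13}. That projection has exactly one vertex if and only if
$\Lambda(A)$ has a least element. We start at $A_0:=(\bdn,n)$. Once
$A_\ell=(\ba_\ell,r_\ell)$ is defined, there are three possibilities.

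\begin{caso}
$\Lambda(A_\ell)$ is empty, i.e., $z^{r_\ell}$ divides $f$. We stop with an
arrow-head decorated with $(r_\ell)$.
\end{caso}

\begin{caso}
$\Lambda(A_\ell)$ is nonempty and has no least element. We stop with a black box.
\end{caso}

\begin{caso}
$\Lambda(A_\ell)$ has a least element $\bla_{\ell+1}$. We continue from the lowest
point $A_{\ell+1}$ of $\cN(f)$ giving this slope, and we set
$\Gamma_{\ell+1}:=[A_\ell,A_{\ell+1}]$.
\end{caso}

\begin{lemma}\label{edges}
We have $\bo<\bla_1<\bla_2<\cdots$. Put $\bM_\ell:=\ba_\ell+r_\ell\bla_\ell$. Then
\begin{equation}\label{ineq}
\bal+\beta\bla_\ell\ge\bM_\ell\qquad\text{for all }(\bal,\beta)\in\cN(f),
\end{equation}
with equality exactly on $\Gamma_\ell$.
\end{lemma}

\begin{proof}
With $\bla_0:=\bo$, inequality \eqref{ineq} holds for $\ell=0$, and equality forces
$\beta\ge r_0$. Suppose that these two facts hold for $\ell-1$. They say that every
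element of $\Lambda(A_{\ell-1})$ is $>\bla_{\ell-1}$, so $\bla_\ell>\bla_{\ell-1}$.
Now \eqref{ineq} can be written $\bal-\ba_{\ell-1}\ge(r_{\ell-1}-\beta)\bla_\ell$.
For $\beta<r_{\ell-1}$ it holds by the definition of $\bla_\ell$. For
$\beta\ge r_{\ell-1}$ it follows from the inequality for $\ell-1$, and it is strict
if $\beta>r_{\ell-1}$. Hence equality holds exactly on $\Gamma_\ell$, where
$\beta\ge r_\ell$.
\end{proof}

Thus $\Gamma_\ell$ is an edge of $\cN(f)$, the points $A_\ell$ lie in the support
of $f$, and the construction stops at some $A_s$ with $s\ge0$. The
\emph{vertical tree} of $f$ is the line made of a top arrow-head decorated with
$\bdn$, one vertex for each of $\Gamma_1,\dots,\Gamma_s$, and the end obtained in
Case~1 or Case~2.

Let $f_{\Gamma_\ell}$ be the sum of the terms of $f$ with exponent in $\Gamma_\ell$.
The polynomial $\varphi_\ell(T):=f_{\Gamma_\ell}(1,\dots,1,T)$ has degree
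$r_{\ell-1}$ and order $r_\ell$ at $T=0$. By Lemma~\ref{edges},
\begin{equation}\label{subst}
f(\bx,\bx^{\bla_\ell}T)\in\bx^{\bM_\ell}\bigl(\varphi_\ell(T)+\fm[T]\bigr).
\end{equation}
Write $\bla_\ell=\bq/p$ with $\gcd(q_1,\dots,q_d,p)=1$. The heights of the lattice
points of $\Gamma_\ell$ are congruent modulo $p$, so
\begin{equation}\label{face}
\varphi_\ell(T)=a\,T^{r_\ell}\prod_j(T^p-\mu_j)^{m_j},
\end{equation}
where $a\in\bk^*$ and the $\mu_j\in\bk^*$ are distinct.

\begin{definition}
Let $p_i:=p/\gcd(p,q_i)$ and $q_i':=q_i/\gcd(p,q_i)$, and fix
$(\bu,u)\in\bn^{d+1}$ with $1+\bu\cdot\bq=up$. The \emph{Newton map} $\sigma$ of
$\Gamma_\ell$ and $\mu=\mu_j$ is given by
$$
\sigma(f):=f\bigl(\mu^{u_1}y_1^{p_1},\dots,\mu^{u_d}y_d^{p_d},\
\by^{\bq'}(z_2+\mu^u)\bigr)\in\bk[[\by]][z_2].
$$
\end{definition}

\begin{lemma}\label{key}
Let $c\ne0$ be a root of $\varphi_\ell$ of multiplicity $m$, and let $\sigma$ be the
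Newton map of $\Gamma_\ell$ and $\mu=c^p$. Then $\sigma(f)$ is as in
Notation~{\rm\ref{not}}, with order $m$. It satisfies {\rm(R)} if and only if $f$ has
$m$ distinct roots in $\bx^{\bla_\ell}(c+\fm)$ whose differences are normal.
\end{lemma}

\begin{proof}
Choose compatible roots of $c$. Then $y_i\mapsto c^{-u_ip/p_i}x_i^{1/p_i}$ defines an
isomorphism $\theta$ from the ring of fractional power series in $\by$ onto $\cP$,
under which normal series correspond to normal series. It sends $\mu^{u_i}y_i^{p_i}$
to $x_i$ and $\by^{\bq'}$ to $e\bx^{\bla_\ell}$, where $e:=c^{-\bu\cdot\bq}$. Since
$e\mu^u=c$, formula \eqref{subst} gives
$$
\theta(\sigma(f))=f\bigl(\bx,\bx^{\bla_\ell}(c+ez_2)\bigr)
\in\bx^{\bM_\ell}\bigl(\varphi_\ell(c+ez_2)+\fm[z_2]\bigr).
$$
The first assertion follows, because $\varphi_\ell(c+ez_2)$ has order $m$. Moreover,
$\eta\mapsto\bx^{\bla_\ell}(c+e\theta(\eta))$ is a bijection from the small roots of
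$\sigma(f)$ onto the roots of $f$ in $\bx^{\bla_\ell}(c+\fm)$. It sends a difference
$\eta-\eta'$ to $e\bx^{\bla_\ell}\theta(\eta-\eta')$, which gives the second assertion.
\end{proof}

\begin{definition}\label{suitable}
The coordinates are \emph{suitable} for $f$ unless $s\ge1$ and the first edge can be
eliminated, that is, $f_{\Gamma_1}=a\bx^{\bdn}(z-c\bx^{\bla_1})^n$ with $a,c\in\bk^*$.
\end{definition}

By \eqref{face}, the coordinates are suitable if and only if every nonzero root of
every $\varphi_\ell$ has multiplicity less than $n$. In that case each Newton map
lowers the order, so the following recursion terminates.

\begin{definition}\label{tree}
A \emph{Newton tree} of $f$ is obtained as follows. Apply a translation after which
the coordinates are suitable, and draw the vertical tree. For each $\Gamma_\ell$ and
each $\mu_j$, take a Newton tree of the corresponding $\sigma(f)$, delete its top
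arrow-head, and attach it by a horizontal edge to the vertex of $\Gamma_\ell$.

We call the tree \emph{simple} if it has no black box and each arrow-head, apart from
the top one, is decorated with $(0)$ or $(1)$.
\end{definition}

As in \cite{aclm:13}, a translation is chosen at every stage, and the tree depends on
these choices. The top arrow-head only records the factor $\bx^{\bdn}$, which is
arbitrary. A tree is simple exactly when its vertical tree ends with an arrow-head
$(0)$ or $(1)$ and all the attached trees are simple.

\section{The roots of a quasi-ordinary polynomial}\label{sec-roots}

\subsection{On the Jung-Abhyankar theorem}
\mbox{}

A polynomial $f$ is \emph{quasi-ordinary} if $\res_z(f,f_z)$ is normal, where
$f_z:=\partial f/\partial z$. The polynomial $1$ counts as quasi-ordinary.

We use the Newton-Puiseux theorem in the following form: if $\Omega$ is an
algebraically closed field of characteristic zero, then every monic polynomial of
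degree $n$ over $\Omega[[x]]$ splits over $\Omega[[x^{1/n!}]]$. See
\cite[Chapter~IV, \S2, Proposition~8]{se:79}.

\begin{theorem}[Jung-Abhyankar]\label{JA}
A monic quasi-ordinary polynomial $h\in\bk[[\bx]][z]$ of degree $n$ splits over
$\bk[[\bx^{1/n!}]]$.
\end{theorem}

\begin{proof}
Put $t_i:=x_i^{1/n!}$ and $R:=\bk[[\bt]]$, and let $K$ be the fraction field of $R$.
Let $\zeta_1,\dots,\zeta_n$ be the roots of $h$ in a splitting field $L$ over $K$. The
derivations $\partial_i:=\partial/\partial t_i$ extend uniquely to $L$, by
\begin{equation}\label{der}
\partial_i\zeta_j=-\frac{(\partial_ih)(\zeta_j)}{h_z(\zeta_j)}.
\end{equation}
By uniqueness they commute with each other and with the Galois group of $L/K$. Hence,
for every $\bal\in\bn^d$,
$$
P_{\bal}(T):=\prod_{j=1}^n(T-\partial^{\bal}\zeta_j)\in K[T].
$$
We first show that $P_{\bal}\in R[T]$.

\begin{paso}
\emph{The coefficients of $P_{\bal}$ lie in $R':=R[1/(t_1\cdots t_d)]$.}
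By hypothesis $\prod_jh_z(\zeta_j)$ is a unit of $R'$. So each $h_z(\zeta_j)$ is a unit
of $R'[\zeta_1,\dots,\zeta_n]$, and by \eqref{der} this ring is stable under the
$\partial_i$. The $\partial^{\bal}\zeta_j$ are therefore integral over $R'$, which is
integrally closed.
\end{paso}

\begin{paso}
\emph{They involve no negative power of any $t_i$.}
Fix $i$, and let $\Omega$ be an algebraic closure of the fraction field of
$\bk[[t_k\mid k\ne i]]$, so that $R\subset\Omega[[t_i]]$. By the Newton-Puiseux theorem,
$L$ embeds over $K$ in $\Omega((t_i))$ in such a way that all the $\zeta_j$ lie in
$\Omega[[t_i]]$. The derivation $\partial_i$ acts on $\Omega((t_i))$ in the usual way.
The other $\partial_k$ extend to $\Omega$ and act on coefficients. All these derivations
preserve $\Omega[[t_i]]$, and they agree with the previous ones on $L$ by \eqref{der}.
Thus $P_{\bal}$ has coefficients in $\Omega[[t_i]]$.
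\end{paso}

\begin{paso}
\emph{Taylor expansion.}
Let $B\subset L$ be the $R$-algebra generated by all the $\partial^{\bal}\zeta_j$. It is
stable under the $\partial_i$, and it is integral over $R$ by Steps~1 and~2. By lying
over, and because $\bk$ is algebraically closed, evaluation at the origin extends from
$R$ to a homomorphism $\varepsilon:B\to\bk$. Define
$$
\tau:B\to R,\qquad
\tau(b):=\sum_{\bal\in\bn^d}\varepsilon(\partial^{\bal}b)\frac{\bt^{\bal}}{\bal!}.
$$
This is a ring homomorphism by Leibniz's rule, and it is the identity on $R$ by Taylor's
formula. Applying it to $h=\prod_j(z-\zeta_j)$ gives $h=\prod_j(z-\tau(\zeta_j))$.\qedhere
\end{paso}
\end{proof}

\begin{cor}\label{QR}
The Weierstrass polynomial $h$ of $f$ is quasi-ordinary if and only if $f$ satisfies
{\rm(R)}.
\end{cor}

\begin{proof}
Under either hypothesis $h$ splits over $\cP$; in the first case this is
Theorem~\ref{JA}. Then $\res_z(h,h_z)=\prod_{i\ne j}(\zeta_i-\zeta_j)$, and
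Lemma~\ref{normal}(a) applies.
\end{proof}

\subsection{Good coordinates}
\mbox{}

The following statement is all that we need of the good coordinates of \cite{gp:03}.

\begin{proposition}\label{good}
Let $f$ satisfy {\rm(R)}, with $n\ge1$. After a translation, its small roots have the
following properties.
\begin{enumerate}
\item[(G1)] Each of them is zero or normal, and the exponents of the nonzero ones are
totally ordered.
\item[(G2)] One of them has no term with exponent in $\bn^d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write the small roots as $\zeta_j=b_j+\rho_j\in\bk[[\bx^{1/N}]]$, where $b_j$ collects the
terms with exponent in $\bn^d$. A translation does not change the $\rho_j$. Let $\ord$
denote the least total degree of a term, with $\ord0=\infty$. Number the roots so that
$\ord\rho_1$ is maximal, and translate by $b_1$. Then $\zeta_1=\rho_1$, which gives (G2).

By Lemma~\ref{normal}(b), it remains to show that the nonzero roots are normal. This is
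clear if $\zeta_1=0$, so assume $\zeta_1\ne0$. By the same lemma, the exponents of the
differences $\zeta_1-\zeta_j$, $j\ge2$, form a chain $C$.

Let $G$ be the group of automorphisms $x_i^{1/N}\mapsto\omega_ix_i^{1/N}$ with
$\omega_i^N=1$. It permutes the small roots. Averaging a series over $G$ extracts its
terms with exponent in $\bn^d$, so
$$
\zeta_1=\frac1{|G|}\sum_{\gamma\in G}(\zeta_1-\gamma\zeta_1).
$$
Let $\bla\in C$ be the least exponent of a nonzero summand. Then $\bx^{\bla}$ divides
$\zeta_1$. Also $\bla$ lies in the support of $\zeta_1$, since this support contains that
of every summand. Hence $\zeta_1$ is normal with exponent $\bla$.

For $j\ge2$, the root $\zeta_j$ is the difference of $\zeta_1$ and $\zeta_1-\zeta_j$, two
normal series with exponents in $C$. If their initial terms were equal, we would have
$$
\ord\rho_j\ge\ord\zeta_j>\ord\zeta_1=\ord\rho_1,
$$
contrary to the choice of $\zeta_1$. So $\zeta_j$ is normal by Lemma~\ref{normal}(c).
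\end{proof}

\begin{example}
The polynomial $f=(z^2-x_1)(z-x_1^2-x_1x_2)$ is quasi-ordinary and the coordinates are
suitable. Its vertical tree nevertheless ends with a black box, because the slopes $(2,0)$
and $(1,1)$ are both minimal at $A_1=(1,0,1)$. The proof above translates by
$x_1^2+x_1x_2$, and the vertical tree then ends with an arrow-head $(1)$.
\end{example}

\section{Quasi-ordinary polynomials}\label{sec-main}

\begin{theorem}\label{main}
Let $f$ be as in Notation~{\rm\ref{not}}. Its Weierstrass polynomial is quasi-ordinary if
and only if $f$ has a simple Newton tree.
\end{theorem}

By Corollary~\ref{QR}, we must show that $f$ satisfies (R) if and only if it has a simple
Newton tree. Both implications are proved by induction on the order $n$. For $n=0$,
condition (R) is empty and the tree ends at once with an arrow-head $(0)$. Assume $n\ge1$.

\begin{proof}[Proof of $\Rightarrow)$]
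Translate as in Proposition~\ref{good}. Then
$$
f=\bx^{\bdn}\,w\,z^r\prod_{j=1}^{n-r}(z-\zeta_j),\qquad
r\in\{0,1\},\quad\zeta_j\in\bx^{\bka_j}(c_j+\fm),\quad c_j\in\bk^*,
$$
and the $\bka_j$ are totally ordered. Let $\bla_1<\dots<\bla_s$ be their distinct values,
put $\bla_0:=\bo$, and define $A_\ell=(\ba_\ell,r_\ell)$ by
$$
\ba_\ell:=\bdn+\sum_{\bka_j\le\bla_\ell}\bka_j,\qquad
r_\ell:=r+\#\{j\mid\bka_j>\bla_\ell\}.
$$
We check that this notation agrees with that of \S\ref{constr}. Clearly $A_0=(\bdn,n)$.
For $\ell\ge1$, substitute $z=\bx^{\bla_\ell}T$. The factor $z-\zeta_j$ becomes
$\bx^{\min(\bka_j,\bla_\ell)}$ times a polynomial which is congruent modulo $\fm[T]$ to
$-c_j$, $T-c_j$ or $T$, according as $\bka_j$ is less than, equal to or greater than
$\bla_\ell$. The factor $w$ becomes congruent to $w(\bo,0)$. Hence, for some $a\in\bk^*$,
\begin{equation}\label{product}
f(\bx,\bx^{\bla_\ell}T)\in\bx^{\ba_\ell+r_\ell\bla_\ell}
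\Bigl(a\,T^{r_\ell}\prod_{\bka_j=\bla_\ell}(T-c_j)+\fm[T]\Bigr).
\end{equation}
This says that $\bal+\beta\bla_\ell\ge\ba_\ell+r_\ell\bla_\ell$ on $\cN(f)$, with equality
exactly on the segment $[A_{\ell-1},A_\ell]$. So $\bla_\ell$ is the least slope at
$A_{\ell-1}$, and the construction passes from $A_{\ell-1}$ to $A_\ell$. Since $r_s=r$ and
$z^r$ divides $f$, it stops at $A_s$ with an arrow-head $(r)$.

Let $c\ne0$ be a root of $\varphi_\ell$ of multiplicity $m$. By \eqref{subst} and
\eqref{product}, exactly $m$ of the $\zeta_j$ have initial term $c\bx^{\bla_\ell}$. If
$m=n$, then \eqref{face} forces $p=1$, so every small root has a term with exponent
$\bla_\ell\in\bn^d$, contradicting (G2). Thus $m<n$, and the coordinates are suitable. By
Lemma~\ref{key}, each $\sigma(f)$ satisfies (R) and has order less than $n$, so by
induction it has a simple Newton tree. Attaching these trees gives a simple Newton tree
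of $f$.
\end{proof}

\begin{proof}[Proof of $\Leftarrow)$]
Apply the translation used in the given simple tree. Each $\sigma(f)$ has order less than
$n$ and a simple Newton tree, so by induction it satisfies (R). By Lemma~\ref{key}, every
root $c\ne0$ of $\varphi_\ell$, of multiplicity $m$, provides $m$ distinct small roots of
$f$ with initial term $c\bx^{\bla_\ell}$ and with normal differences. The edge
$\Gamma_\ell$ thus provides $r_{\ell-1}-r_\ell$ roots, and all the edges together provide
$n-r_s$.

The vertical tree ends with an arrow-head $(r_s)$ with $r_s\le1$. If $r_s=1$, then $z$
divides $f$ and we add the root $0$. We now have $n$ distinct small roots, and the nonzero
ones are normal. Two roots coming from different pairs $(\ell,c)$ have different initial
terms, and their exponents are comparable by Lemma~\ref{edges}. Their difference is normal
by Lemma~\ref{normal}(c). Hence $f$ satisfies (R).
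\end{proof}

We finish with the polynomials of \cite[Notation~4.1]{aclm:13}, whose monic factor may
have roots away from the origin.

\begin{cor}\label{monic}
Let $f=a_0\bx^{\bdn}g$, where $a_0\in\bk^*$ and $g\in\bk[[\bx]][z]$ is monic. Then $f$ is
quasi-ordinary if and only if $f(\bx,z+a)$ has a simple Newton tree for every root
$a\in\bk$ of $g(\bo,z)$. In particular, a quasi-ordinary $f$ has a simple Newton tree, and
the converse holds when $g$ is a Weierstrass polynomial.
\end{cor}

\begin{proof}
We have $g=\prod_ah_a(\bx,z-a)$, where $h_a$ is the Weierstrass polynomial of
$g(\bx,z+a)$. The resultant of two different factors is a unit. So $\res_z(f,f_z)$ is the
product of a monomial, a unit and the discriminants of the $h_a$. Now apply
Lemma~\ref{normal}(a) and Theorem~\ref{main}.
\end{proof}

\begin{example}\label{ex-monic}
The roots $a\ne0$ cannot be ignored. The Newton diagram of
$f=z\bigl((z-1)^2-x_1^2+x_2^3\bigr)$ has the single vertex $(0,0,1)$, so $f$ has a simple
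Newton tree. Its discriminant is $x_1^2-x_2^3$ times a unit. Therefore, for polynomials
which are not prepared, the converse implication in \cite[Theorem~4.4]{aclm:13} has to be
understood as in Theorem~\ref{main} or Corollary~\ref{monic}.
\end{example}

\end{document}
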